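# A Greedy Approximation for Block Crossings in Storyline Visualizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a storyline visualization, characters are drawn as lines from left to right, and the participants of each meeting must be consecutive when it takes place. Van Dijk et al. stated that the number of block crossings in such a drawing can be approximated within a factor of $3(d^2-1)d^2/2$ in $O(kn)$ time, for $k$ characters and $n$ distinct meetings of size at most $d$. Their proof rests on a long case analysis of forbidden subhypergraphs.

We give a short proof that replaces this analysis with a greedy rule and one exchange argument. The running time is the same. The ratio is never worse, and it grows as $O(d^3)$ instead of $O(d^4)$.

## 1 Introduction

A storyline visualization shows who meets whom, and in what order. Every character has a line, and the lines are rearranged over time to bring the participants of each meeting together. If two adjacent bundles of lines trade places, a reader perceives one event, however many lines are involved. Such an event is called a *block crossing*, and a good drawing has few of them.

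*Previous Work.* Kostitsyna et al. [8] studied pairwise crossings in storylines, and Fink et al. [7] studied block crossings in metro maps. Van Dijk et al. [4] showed that minimizing block crossings in storylines is NP-hard, and gave the approximation algorithm that is the subject of this paper. Later work [5] computes exact solutions with a SAT solver. We know of no other proof of the approximation result.

The algorithm of [4] chooses a start permutation that supports most meetings and handles each remaining meeting by a temporary detour. To find this permutation, it approximates the minimum number of hyperedges whose deletion leaves an interval hypergraph. It first removes all small forbidden subhypergraphs. It then shows, through many cases, that the remaining components have a cyclic structure, which it cuts open. Dom et al. [6] had used a similar strategy for the consecutive-ones property of matrices, based on Tucker's forbidden submatrices [9].

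We keep the detours of [4], as well as the idea of charging meetings to the three adjacencies that a block crossing creates. Counting adjacencies, and splitting a permutation into strips, are standard in genome rearrangement [1]. Greedily building a maximal family with the consecutive-ones property is also standard; see, e.g., [3, Sect. 2.3]. Our contribution is to show that this greedy choice suffices.

*Problem Definition.* A storyline consists of a set $C$ of $k$ characters and a sequence $m_1,\dots,m_n$ of *meetings*, each a subset of $C$ with at least two elements. A set that occurs as a meeting is a *group*. We read permutations of $C$ from top to bottom. A permutation *supports* a set if the set is an interval of it. A *block crossing* turns a permutation $XABY$ into $XBAY$, where the blocks $A$ and $B$ are nonempty.

**Problem ($d$-SBCM).** Given a storyline whose meetings have size at most $d$, find a start permutation and a shortest possible sequence of block crossings such that the resulting permutations support $m_1,\dots,m_n$ in this order. One permutation may serve several consecutive meetings, or none.

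As in [4], $d\ge2$ is a constant, and we assume that no group meets twice. A remark in Sect. 3 covers repeated meetings.

*Our Results.* We obtain an $O(kn)$-time algorithm for $d$-SBCM with approximation ratio

$$\rho(d)=d(d-1)(10d-11)-6\;\le\;3(d^2-1)d^2/2 .$$

This implies the main theorem of [4]. Since $\rho(2)=12$, it also implies the improved ratio that [4] obtains for $d=2$ with a separate algorithm.

We compare the greedy choice directly with an optimal drawing. Hence we need neither forbidden subhypergraphs nor an approximation for hyperedge deletion. The only result we use without proof is the linear-time recognition of interval hypergraphs.

## 2 Preliminaries

A family of subsets of $C$ is an *interval hypergraph* if a single permutation supports all its members. This property is inherited by subfamilies. A family of pairs has it if and only if the pairs form vertex-disjoint paths.

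**Theorem 1 (Booth and Lueker [2]).** *Given a family $F$ of nonempty subsets of $C$, one can decide in $O(k+\sum_{g\in F}|g|)$ time whether $F$ is an interval hypergraph and, if so, find a permutation that supports it.*

The following observation is the detour from [4].

**Observation 2.** *From any permutation, we can reach one that supports a given group $g$, and then return, with at most $2(|g|-1)$ block crossings in total.*

*Proof.* Leave the topmost member of $g$ in place. Move each further member, from top to bottom, directly below the previous one by crossing it with the block of lines between them, if there are any. To return, undo these block crossings in reverse order. ∎

## 3 Approximation Algorithm

*Overview.* The algorithm has three steps.

1. Start with an empty family and scan the groups in order of nondecreasing size. Add a group to the family if the result is an interval hypergraph. Call the added groups *free* and the others *paid*.
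2. Choose a start permutation $\pi^0$ that supports all free groups.
3. Go through the meetings in order of time. For each paid meeting, make the detour of Observation 2, which ends at $\pi^0$ again.

*Bounds and Analysis.* The output is clearly a feasible solution. Let $\beta$ be the optimal number of block crossings, and let $p_s$ be the number of paid groups of size $s$. We prove the following bounds in Sect. 4.

**Lemma 3.** *We have $p_2\le6\beta$, and $p_s\le3\beta(5s-7)$ for $s\ge3$.*

By Observation 2, the number of block crossings in the output is at most

$$\sum_{s=2}^d 2(s-1)p_s\;\le\;6\beta\Big(2+\sum_{s=3}^d(s-1)(5s-7)\Big)\;=\;\rho(d)\,\beta .$$

To compare this with the ratio of [4], note that

$$3(d^2-1)d^2/2-\rho(d)\;=\;d(d-1)(d-2)(3d-11)/2+6 .$$

The right-hand side is $6$ for $d=2$, zero for $d=3$, and positive for $d\ge4$.

*Runtime Analysis.* Sorting the groups by size takes $O(n)$ time. An interval hypergraph has at most $k$ members of each size, so every family tested in Step 1 has total size $O(d^2k)=O(k)$. By Theorem 1, Steps 1 and 2 take $O(kn)$ time. Step 3 finds and performs $O(n)$ block crossings in $O(k)$ time each. This gives the main result.

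**Theorem 4.** *For every constant $d\ge2$, the greedy algorithm solves $d$-SBCM without repeated meetings in $O(kn)$ time with approximation ratio $\rho(d)\le3(d^2-1)d^2/2$.*

*Remark (repeated meetings).* Lemma 3 counts distinct groups, and its proof allows repetitions. If each group meets at most $c$ times, we identify equal meetings by radix sort, and Step 3 makes at most $c$ detours per paid group. The ratio is then $c\rho(d)$, which implies the corresponding extension in [4].

*Remark (the earlier constant).* Section 6 of the arXiv version of [4] allows for $d^2/4$ groups across each new adjacency. There can be $\sum_{s=2}^d(s-1)=d(d-1)/2$ of them, which is more for $d\ge3$. For example, one crossing of long blocks can create nine new intervals of size at most three. With the larger count, the argument given there yields the ratio $3d(d+1)(d-1)^2$. Theorem 4 shows that the ratio stated in [4] is nevertheless correct.

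## 4 Counting Paid Groups

We split the start permutation of an optimal solution into strips that are never torn apart. Few groups involve more than one strip. Inside a strip, the greedy rule can fail only near the two ends or across one further position.

*Strips.* Let $\sigma_0,\dots,\sigma_\beta$ be the successive permutations of an optimal solution. Add one dummy character at the top and one at the bottom of every $\sigma_i$. The dummies belong to no group.

A *gap* of a permutation is a pair $(u,v)$ with $v$ directly below $u$. A set *spans* the gap if it contains $u$ and $v$. At most $s-1$ intervals of size $s$ span a given gap. Each block crossing destroys three gaps and creates three.

A *cut* is a gap of $\sigma_0$ that is missing from some $\sigma_i$. There are at most $3\beta$ cuts, and they divide $\sigma_0$ into *strips*. Each strip is an interval of every $\sigma_i$, always with the same internal order.

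A group is *inner* if it is contained in a strip, and *outer* otherwise. Since every group is an interval of some $\sigma_i$, we have:

> $(\ast)$ An inner group is an interval of its strip. An outer group that meets a strip does so in a prefix or a suffix of that strip.

**Lemma 5.** *There are at most $6\beta(s-1)$ outer groups of size $s$.*

*Proof.* Let $\sigma_i$ be the first permutation that supports the outer group $g$. If $i=0$, then $g$ spans one of the at most $3\beta$ cuts. If $i>0$, then $g$ spans one of the three gaps created by the $i$-th block crossing. Otherwise $g$ would lie within one of the blocks $X,A,B,Y$ and would be an interval of $\sigma_{i-1}$. Each of these at most $6\beta$ gaps accounts for at most $s-1$ groups. ∎

The next lemma is the exchange argument.

**Lemma 6.** *Let $F$ be a set of groups that is an interval hypergraph, and let $S$ be a strip. Call a group $g\subseteq S$ blocked if it is disjoint from all outer groups in $F$ and $F\cup\{g\}$ is not an interval hypergraph. Then all blocked groups in $S$ span a common gap. The bottom strip contains no blocked group.*

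*Proof.* Split $S$ into *pieces* at all gaps that no inner group in $F$ spans. Every inner group in $F$ that meets $S$ lies in one piece. A piece with more than one character is the union of a connected family of groups in $F$. Hence each piece is an interval of every permutation that supports $F$.

Call an outer group in $F$ *upper* if it contains the first character of $S$, and *lower* if it contains the last. By $(\ast)$, no other outer group in $F$ meets $S$.

Let $g$ be blocked. Within $S$, the upper groups end above $g$ and the lower groups begin below $g$. Let $P$ and $Q$ be the pieces containing the first and the last character of $g$, and let $K$ be the union of the pieces from $P$ to $Q$. Among these pieces, upper groups can meet only $P$ and lower groups only $Q$. We claim that

$$P\ne Q\quad\text{and some lower group meets }Q. \tag{1}$$

Assume not. Then the outer groups in $F$ meet $K$ only within $P$, and a lower group can meet $K$ only if $K=P$. Take a permutation $\pi$ that supports $F$, and a character $v\in g\cap P$.

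An outer group in $F$ that meets $P$ is an interval of $\pi$ that avoids $v$ and is not contained in $P$. So in $\pi$ it lies on one side of $v$ and contains the outermost character of $P$ on that side. The upper groups that meet $P$ have a character in common, so they all lie on the same side of $v$. The same holds for the lower groups. An upper and a lower group have no common character in $P$, so they lie on opposite sides. After reversing $\pi$ if necessary, the upper groups that meet $P$ stick out of it at the top, and the lower ones at the bottom.

Now delete $K\setminus P$ from $\pi$ and replace the interval $P$ by $K$, listed in the order of $S$. The new permutation supports

- $g$ and every group in $F$ contained in $K$, because these are intervals of $S$;
- every group in $F$ disjoint from $K$, because nothing is inserted between its characters;
- every upper group that meets $K$, because it consists of a prefix of $K$ and a run of characters directly above $P$ in $\pi$, none of which was deleted;
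- every lower group that meets $K$, by the symmetric argument, since in this case $K=P$.

Thus $F\cup\{g\}$ is an interval hypergraph. This contradiction proves (1).

By (1), $Q$ is the first piece of $S$ that is met by a lower group, so $Q$ does not depend on $g$. Also by (1), $g$ spans the gap directly above $Q$. Finally, the bottom strip has no lower group, because its last character is a dummy. ∎

*Proof of Lemma 3.* Fix $s$, and let $F$ be the set of free groups of size at most $s$. Because Step 1 scans by size, $F\cup\{g\}$ is not an interval hypergraph for any paid group $g$ of size $s$.

Let $x$ be the number of outer groups of size $s$ in $F$. By Lemma 5, at most $6\beta(s-1)-x$ outer groups of size $s$ are paid. It therefore suffices to bound the number of paid *inner* groups of size $s$ by $x+3\beta(3s-5)$ if $s\ge3$, and by $x$ if $s=2$.

*Case $s\ge3$.* By Lemma 6, at most $3\beta$ strips contain blocked groups, and each contains at most $s-1$ of size $s$.

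Any other paid inner group $g$ of size $s$, in a strip $S$, meets an outer group $f\in F$. By $(\ast)$, the set $f\cap S$ occupies one end of $S$, and it has at most $s-1$ characters. This end lies at a cut, because $f$ contains no dummy. So $g$ is one of the $s-1$ intervals of size $s$ in $S$ that are nearest to this cut.

The nearest $s-2$ intervals on either side account for at most $2(s-2)$ groups per cut. If $g$ is the remaining interval, then $|f\cap S|=s-1$ and $|f|=s$. In this case $f$ determines $g$: the strip $S$ is the only one that contains more than half of $f$, and $f$ occupies only one end of $S$ since $|S|\ge s$. Hence there are at most $x$ such groups.

The total is at most $3\beta(s-1)+6\beta(s-2)+x=x+3\beta(3s-5)$.

*Case $s=2$.* View the groups of size two as edges, so that $F$ consists of disjoint paths. By $(\ast)$, inner edges join neighbors in a strip, and outer edges touch strips only at their ends. Let every outer edge in $F$ give half a token to each endpoint. We show that each strip $S$ receives at least as many tokens as it contains paid edges.

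Suppose first that a paid edge in $S$ closes a cycle with $F$. This cycle runs through all of $S$ and leaves by an outer edge at each end. So $S$ receives at least one token and contains no other paid edge.

Otherwise, every paid edge $g$ in $S$ has an endpoint $v$ with two edges in $F$. Since $v$ lies on three edges, it is an end of $S$, and $g$ is its only inner edge. Both edges of $F$ at $v$ are therefore outer. So $v$ holds a full token, which is claimed by $g$ alone.

There are $x$ tokens in total, which completes the proof. ∎

## References

1. Bafna, V., Pevzner, P.A.: Sorting by transpositions. SIAM J. Discrete Math. 11(2), 224–240 (1998)
2. Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. 13(3), 335–379 (1976)
3. Chauve, C., Haus, U.-U., Stephen, T., You, V.P.: Minimal conflicting sets for the consecutive ones property in ancestral genome reconstruction. arXiv:0912.4196 (2009)
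4. van Dijk, T.C., Fink, M., Fischer, N., Lipp, F., Markfelder, P., Ravsky, A., Suri, S., Wolff, A.: Block crossings in storyline visualizations. In: GD 2016. arXiv:1609.00321. Journal version: J. Graph Algorithms Appl. 21(5), 873–913 (2017). All constants and section numbers quoted here refer to the arXiv version.
5. van Dijk, T.C., Lipp, F., Markfelder, P., Wolff, A.: Computing storyline visualizations with few block crossings. In: GD 2017. arXiv:1709.01055
6. Dom, M., Guo, J., Niedermeier, R.: Approximation and fixed-parameter algorithms for consecutive ones submatrix problems. J. Comput. Syst. Sci. 76(3–4), 204–221 (2010)
7. Fink, M., Pupyrev, S., Wolff, A.: Ordering metro lines by block crossings. J. Graph Algorithms Appl. 19(1), 111–153 (2015)
8. Kostitsyna, I., Nöllenburg, M., Polishchuk, V., Schulz, A., Strash, D.: On minimizing crossings in storyline visualizations. In: GD 2015. LNCS, vol. 9411, pp. 192–198. Springer (2015)
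9. Tucker, A.: A structure theorem for the consecutive 1's property. J. Combin. Theory Ser. B 12(2), 153–162 (1972)
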